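\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Two-weight rearrangement estimates]{Weak type $A_1$ inequalities are equivalent to two-weight estimates for the decreasing rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a sublinear operator of weak type $(1,1)$ for every $u\in A_1$, with constant $\varphi(\|u\|_{A_1})$. For admissible $\varphi$, Agora, Antezana, Baena-Miret and Carro bounded the decreasing rearrangement of $Tf$ by a Calder\'on type operator. We obtain such a bound for every nondecreasing $\varphi$ and for the rearrangement with respect to an arbitrary weight. Up to dimensional constants, the new estimate is equivalent to the hypothesis, and it is optimal for the Lebesgue measure. It implies that a linear $A_1$ bound is equivalent to the Fefferman-Stein inequality
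$$
\|Tf\|_{L^{1,\infty}(w)}\le C\int_{\R^n}|f|\,Mw,\qquad w\ge0 .
$$
For faster growth of $\varphi$ we find the sharp substitute for $M$ in a scale of Orlicz maximal operators, with applications to rough singular integrals and the Bochner-Riesz operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weighted weak type bounds in Harmonic Analysis often come with an explicit constant: for some nondecreasing function $\varphi:[1,\infty)\to(0,\infty)$,
\begin{equation}\label{H}
\|Tf\|_{L^{1,\infty}(u)}\le\varphi(\|u\|_{A_1})\,\|f\|_{L^1(u)},\qquad\forall u\in A_1 .
\end{equation}
Here a weight is a nonnegative locally integrable function on $\R^n$, $M$ is the Hardy-Littlewood maximal operator over cubes, and $u\in A_1$ means that $\|u\|_{A_1}=\|Mu/u\|_\infty$ is finite. Up to a constant factor, one can take $\varphi(x)=x$ for $M$ itself \cite{FS} and $\varphi(x)=x(1+\log x)$ for Calder\'on-Zygmund operators \cite{LOP}, the latter being sharp \cite{LNO}. For rough singular integrals and the critical Bochner-Riesz operator one can take $\varphi(x)=x^2(1+\log x)$ \cite{LPRR}.

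Agora, Antezana, Baena-Miret and Carro \cite[Theorem 1.2]{AABC} proved that a sublinear operator with this property satisfies
\begin{equation}\label{old}
(Tf)^*(t)\lesssim\frac1t\int_0^tf^*(s)\,ds+\int_t^\infty\frac{\varphi(1+\log\frac st)}{1+\log\frac st}\,f^*(s)\,\frac{ds}s,
\end{equation}
provided that $\varphi$ is \emph{admissible}: log-concave, with $\varphi(1)=1$ and $x\varphi'(x)/\varphi(x)$ between two positive constants. This estimate only involves the Lebesgue measure, and \eqref{H} cannot be recovered from it, as any nontrivial translation shows.

Our aim is to replace \eqref{old} by an estimate which holds for every $\varphi$ and every weight, and which retains all the information in \eqref{H}. We write $f_w^*$ for the decreasing rearrangement with respect to $w\,dx$, $M_rw=M(w^r)^{1/r}$ and $r'=r/(r-1)$. To a function $\phi:[1,\infty)\to(0,\infty)$ we associate
$$
\widehat\phi(x)=\inf_{p\ge1}\frac{\phi(p)}p\,e^{x/p},\qquad
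\cS_\phi g(t)=\frac{\widehat\phi(0)}t\int_0^tg(s)\,ds+\int_t^\infty\widehat\phi\Big(\log\frac st\Big)g(s)\,\frac{ds}s .
$$
Our main result is the following (see Section \ref{operators} for the domain of $T$).

\begin{theorem}\label{main}
Let $\varphi$ be any nondecreasing function and let $T$ be a sublinear operator satisfying \eqref{H}. Then, for every weight $w$, every $1<r<\infty$ such that $M_rw<\infty$ a.e., and every $t>0$,
\begin{equation}\label{new}
(Tf)^*_w(t)\le8\varphi(1)f_w^*(t/2)+C\,\cS_{\varphi(br'\,\cdot)}\big(f^*_{M_rw}\big)(r't),
\end{equation}
where $b$ and $C$ depend only on $n$. Conversely, \eqref{new} for all such $w$ and $r$ implies \eqref{H} with $C'\varphi(C'\,\cdot)$ in place of $\varphi$, where $C'$ depends only on $n$.
\end{theorem}

The choices $p=1$ and $p=1+x$ give $\widehat\phi(0)\le\phi(1)$ and $\widehat\phi(x)\le e\,\phi(1+x)/(1+x)$. Admissible functions are doubling, that is, $\varphi(2x)\lesssim\varphi(x)$. Hence \eqref{old} is contained in the case $w=1$, $r=2$ of \eqref{new}. In that case, only the constants in \eqref{new} (including the dilations) can be improved:

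\begin{theorem}\label{optimal}
There is $c=c(n)>0$ with the following property. For every nondecreasing $\varphi$, some positive linear operator $T$ satisfies \eqref{H} and
$$
(Tf)^*(t)\ge c\big(\varphi(1)f^*(t)+\cS_\phi(f^*)(t)\big),\qquad\phi(x)=\varphi(\max\{1,cx\}),
$$
for every $t>0$ and every nonnegative radially nonincreasing $f$.
\end{theorem}

If $\varphi$ is doubling and $\varphi(x)/x$ is nondecreasing, then $\widehat\varphi(x)\approx\varphi(1+x)/(1+x)$. For these functions, therefore, \eqref{old} is the best unweighted estimate, and the gain in Theorem \ref{main} lies in the weights. For other functions there is a gain even when $w=1$. For instance, $\widehat\varphi=0$ for the admissible function $\varphi(x)=x^\gamma$ with $0<\gamma<1$, while $\log\widehat\varphi(x)\sim2\sqrt x$ for $\varphi(x)=e^x$.

The freedom to choose $w$ shows that \eqref{H} improves itself. The Fujii-Wilson constant $\|u\|_{A_\infty}$ is recalled in Section \ref{weights}.

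\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, the following hold with $C=C(n)$.

\noindent
{\rm i)} For every weight $w$ and every $1<r<\infty$,
\begin{equation}\label{Mr}
\|Tf\|_{L^{1,\infty}(w)}\le C\int_{\R^n}|f|\Big(\varphi(1)w+\frac{\varphi(br')}{r'}M_rw\Big).
\end{equation}

\noindent
{\rm ii)} If $u\in A_1$, $N_1=\|u\|_{A_1}$ and $N_\infty=\|u\|_{A_\infty}$, then
\begin{align*}
(Tf)_u^*(t)&\le8\varphi(1)f_u^*(t/2)+C\,\cS_{\varphi(CN_\infty\,\cdot)}(f_u^*)(N_\infty t/N_1),\\
\|Tf\|_{L^{1,\infty}(u)}&\le C\,\frac{N_1}{N_\infty}\,\varphi(CN_\infty)\,\|f\|_{L^1(u)} .
\end{align*}

\noindent
{\rm iii)} If $\kappa=\liminf_{x\to\infty}\varphi(x)/x$ is finite, then, for every weight $w$,
$$
\|Tf\|_{L^{1,\infty}(w)}\le C\int_{\R^n}|f|\big(\varphi(1)w+\kappa Mw\big).
$$
If $\kappa=0$, then $|Tf|\le8\varphi(1)|f|$ a.e.
\end{corollary}

By iii), a linear $A_1$ bound and the Fefferman-Stein inequality are the same property of a sublinear operator. This suggests that the bound $\|u\|_{A_1}^k$ should correspond to the iterated operator $M^k$. That is false for $k\ge2$, and our next result locates the threshold. With $\avg g_Q=|Q|^{-1}\int_Qg$, set
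$$
M_\Phi w(x)=\sup_{Q\ni x}\,\inf\{\lambda>0:\avg{\Phi(w/\lambda)}_Q\le1\}.
$$

\begin{theorem}\label{orlicz}
Let $k>1$ and $\ell,\nu\ge0$, and put
$$
\varphi(x)=x^k(1+\log x)^\ell,\qquad\Phi(t)=t(1+\log^+t)^{k-1}(1+\log^+\log^+t)^\nu .
$$
If $\nu>\ell+1$, every sublinear operator satisfying \eqref{H} satisfies
\begin{equation}\label{MPhi}
\|Tf\|_{L^{1,\infty}(w)}\lesssim\int_{\R^n}|f|\,M_\Phi w
\end{equation}
for every weight $w$. If $\nu\le\ell+1$, this fails for some positive linear operator satisfying \eqref{H}.
\end{theorem}

Lastly, the same test weights sharpen \cite[Theorem 1.9]{AABC} for $\alpha<1$. The factor $\varphi(x^{p_0/\alpha})$ obtained there becomes $x^{-\alpha/p_0}\varphi(x)$.

\begin{theorem}\label{limited}
Let $1\le p_0<\infty$, $0<\alpha<1$ and $q=p_0/(1-\alpha)$. Let $\varphi$ be nondecreasing and doubling, and let $T$ be a sublinear operator such that
\begin{equation}\label{Halpha}
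\|Tf\|_{L^{p_0,\infty}(u^\alpha)}\le\varphi(\|u\|_{A_1})\|f\|_{L^{p_0,1}(u^\alpha)},\qquad\forall u\in A_1 .
\end{equation}
Then, for every $t>0$,
$$
(Tf)^*(t)\lesssim\frac{\varphi(1)}{t^{1/p_0}}\int_0^tf^*(s)\frac{ds}{s^{1-1/p_0}}+\frac1{t^{1/q}}\int_t^\infty\frac{\varphi(1+\log\frac st)}{(1+\log\frac st)^{\alpha/p_0}}f^*(s)\frac{ds}{s^{1-1/q}} .
$$
If $x^{-\alpha/p_0}\varphi(x)$ is nondecreasing, the estimate is optimal: given a cube $F$ and $t\le|F|/2$, the reverse inequality holds for $f=\chi_F$ and some $T$ satisfying \eqref{Halpha}.
\end{theorem}

Let us place these results among earlier work. Weighted rearrangement inequalities for Calder\'on-Zygmund operators and $A_\infty$ weights go back to Bagby and Kurtz \cite{BK}. For the same operators, \eqref{Mr} and the mixed weak type bound in ii) follow from the work of Hyt\"onen and P\'erez \cite{HP1,HP2}, and Orlicz estimates were obtained by Domingo-Salazar, Lacey and Rey \cite{DLR}. All of these use the structure of the operator. For general operators, the closest results are \cite{AABC} and the theorem of Baena-Miret and Carro \cite{BC}, who deduce weighted restricted weak type $(p,p)$ bounds from \eqref{H}; see also \cite{CST}. From \cite{BC} we borrow the idea of testing \eqref{H} on a maximal function of the level set and then using a Sawyer type inequality. From \cite{AABC} we borrow the optimization in the exponent on characteristic functions.

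What makes arbitrary weights accessible is the following. The weight $r'w+M_rw$, a closed form variant of Rubio de Francia's algorithm, has $A_1$ constant $O(r')$. Testing \eqref{H} on it gains a factor $r'$ when $f$ and $w$ have disjoint supports. The general case is reduced to this one by a random splitting, in the manner of the decoupling argument of Bourgain and Tzafriri \cite{BT}.

Section \ref{lemmas} collects the definitions and lemmas, the theorems are proved in Section \ref{proofs}, and Section \ref{applications} applies them to specific operators. The notation $X\lesssim Y$ stands for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. In the proofs of Theorems \ref{main} and \ref{optimal} and of Corollary \ref{cor}, $C$ depends only on $n$. Elsewhere it may also depend on the fixed parameters of the statement.

\section{Definitions, known results and lemmas}\label{lemmas}

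\subsection{Operators and rearrangements}\label{operators}

Our operators are defined on a linear space $\cD$ of measurable functions which is stable under multiplication by characteristic functions. The only part of sublinearity that we use is $|T(f+g)|\le|Tf|+|Tg|$ a.e. We assume that each $f\in\cD$ lies in $L^1(u)$ for some $u\in A_1$, since otherwise \eqref{H} says nothing about $Tf$. In Theorem \ref{limited}, read $L^{p_0,1}(u^\alpha)$ for $L^1(u)$. All estimates are asserted for $f\in\cD$. We recall that
$$
f_w^*(t)=\inf\{y\ge0:w(\{|f|>y\})\le t\},\qquad\|f\|_{L^{1,\infty}(w)}=\sup_{t>0}tf_w^*(t),
$$
and we refer to \cite{BS} for the basic properties of rearrangements.

Call $f$ \emph{elementary} if it has bounded support and $|f|$ is bounded above and away from zero on $\{f\ne0\}$. Given $f\in\cD$, let $f_N=f\chi_{\{|x|\le N,\ 2^{-N}<|f|\le2^N\}}$. Then $f-f_N\to0$ in some $L^1(u)$. By \eqref{H}, $T(f-f_N)\to0$ a.e. along a subsequence, and so $|Tf|\le\liminf|Tf_N|$ a.e. The same argument works under \eqref{Halpha}. By the Fatou property of rearrangements, it suffices to prove our upper bounds for elementary functions. They also pass to any extension of $T$ for which $|Tf|\le\liminf|Tf_N|$.

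\begin{lemma}\label{layers}
Let $g$ be elementary, $v$ a weight and $\sigma>0$. For $j\in\Z$, put
$$
\sigma_j=v(\{|g|>2^j\}),\qquad g_j=g\chi_{\{2^j<|g|\le2^{j+1}\}} .
$$
Let $J=\{j:\sigma_j>\sigma\}$ and $g^\flat=g-\sum_{j\in J}g_j$, where only finitely many terms are nonzero. Then $v(\{g^\flat\ne0\})\le\sigma$ and, for every measurable $h\ge0$,
$$
\sum_j2^j\int_0^{\sigma_j}h(s)\,ds\le2\int_0^\infty h(s)g_v^*(s)\,ds .
$$
\end{lemma}

\begin{proof}
The set $\{g^\flat\ne0\}$ is the union of the nested sets $\{|g|>2^j\}$, $j\notin J$. For the inequality, note that $\sigma_j>s$ implies $2^j\le g_v^*(s)$.
\end{proof}

\subsection{The operators $\cS_\phi$}

We can write
\begin{equation}\label{kernel}
\cS_\phi g(t)=\int_0^\infty K_\phi(s)g(ts)\,ds,\qquad K_\phi(s)=\inf_{p\ge1}\frac{\phi(p)}p\min\{1,s^{\frac1p-1}\}.
\end{equation}
The kernel $K_\phi$ is nonincreasing and bounded by $\phi(1)$. Hence, if $g\ge0$ is nonincreasing, then $\cS_\phi g(t)$ is nonincreasing, $t\,\cS_\phi g(t)$ is nondecreasing, and
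\begin{equation}\label{L1}
t\,\cS_\phi g(t)\le\phi(1)\int_0^\infty g(s)\,ds .
\end{equation}
From now on,
$$
\psi(x)=\inf_{y\ge x}\frac{\varphi(y)}y,\qquad x\ge1 .
$$

\begin{lemma}\label{choice}
Let $a,\rho\ge1$ and $\phi(p)=\varphi(2a\rho p)$. Then $\rho\,\psi(a\rho)\le\widehat\phi(0)$ and
$$
\inf_{p\ge2}\,p\rho\,\psi(a\rho p)\,e^{L/p}\le e\int_0^L\widehat\phi(x)\,dx,\qquad L\ge2 .
$$
\end{lemma}

\begin{proof}
If $q\ge1$ and $1\le p\le2q$, then $\rho\,\psi(a\rho p)\le\phi(q)/(2q)$. Taking $p=1$ gives the first assertion. Taking $p=\min\{2q,L\}\ge2$ gives
$$
p\rho\,\psi(a\rho p)\,e^{L/p}\le\frac{eL}2\,\frac{\phi(q)}q\,e^{L/(2q)} .
$$
The infimum in $q$ of the right-hand side is $\frac{eL}2\widehat\phi(L/2)$, and $\widehat\phi$ is nondecreasing.
\end{proof}

\subsection{Weights}\label{weights}

We use two known results. The first is the theorem of Coifman and Rochberg \cite{CR}: if $w\not\equiv0$ and $M_rw<\infty$ a.e., then $M(M_rw)\le c_nr'M_rw$ a.e. Since $Mw\le M_rw$, it follows that, with $a=1+c_n$,
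\begin{equation}\label{CR}
\|M_rw\|_{A_1}\le ar',\qquad\|r'w+M_rw\|_{A_1}\le ar' .
\end{equation}
We fix this value of $a$, and we set $b=2a$.

The second concerns $\|u\|_{A_\infty}=\sup_Qu(Q)^{-1}\int_QM(u\chi_Q)$, which satisfies $1\le\|u\|_{A_\infty}\le\|u\|_{A_1}$. By the sharp reverse H\"older inequality \cite[Theorem 2.3]{HP1}, there is $\tau=\tau(n)\ge2$ such that $\avg{u^r}_Q^{1/r}\le2\avg u_Q$ for all cubes $Q$ whenever $r'\ge\tau\|u\|_{A_\infty}$. Thus, for $u\in A_1$,
\begin{equation}\label{RH}
M_ru\le2\|u\|_{A_1}u\quad\text{a.e.},\qquad\text{if }r'\ge\tau\|u\|_{A_\infty}.
\end{equation}

The next inequality is due to Muckenhoupt and Wheeden \cite{MW}. We prove it to keep track of the constant.

\begin{lemma}\label{sawyer}
If $v\in A_1$, $0\le g\in L^1$ and $y>0$, then
$$
v(\{Mg>yv\})\le3^n\|v\|_{A_1}\|g\|_1/y .
$$
\end{lemma}

\begin{proof}
Almost every $x$ in this set lies in an open cube $Q$ with $\avg g_Q>yv(x)\ge y\avg v_{3Q}/\|v\|_{A_1}$. For such a cube, $v(3Q)\le3^n\|v\|_{A_1}y^{-1}\int_Qg$. Any compact set of such points is covered by the triples of finitely many disjoint cubes of this kind, and we sum over them.
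\end{proof}

\subsection{Disjoint supports}

In the next two lemmas, $T$ is sublinear and satisfies \eqref{H}.

\begin{lemma}\label{off}
Let $w$ be a weight and $1<r<\infty$, with $M_rw<\infty$ a.e. If $g\in\cD$ is elementary and $gw=0$ a.e., then
$$
\|Tg\|_{L^{1,\infty}(w)}\le a\,\psi(ar')\int_{\R^n}|g|\,M_rw .
$$
\end{lemma}

\begin{proof}
We may assume that $w\not\equiv0$. Given $y\ge ar'$, define $s\in(1,r]$ by $as'=y$, and let $u=s'w+M_sw$. By \eqref{CR}, $\|u\|_{A_1}\le y$. Since $u\ge s'w$ and $|g|u=|g|M_sw\le|g|M_rw$,
$$
s'\|Tg\|_{L^{1,\infty}(w)}\le\|Tg\|_{L^{1,\infty}(u)}\le\varphi(y)\int_{\R^n}|g|\,M_rw .
$$
Divide by $s'=y/a$ and take the infimum in $y$.
\end{proof}

\begin{lemma}\label{separation}
Let $w$ be a weight, and let $E$ be a bounded set on which $w$ is bounded above and away from zero. Let $f\in\cD$, and suppose that $|f|\le\mu$ and $|Tf|>\lambda$ on $E$, where $\lambda>8\varphi(1)\mu$. Then there are disjoint measurable sets $A\subseteq E$ and $B\subseteq\R^n$ such that
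$$
w(A)\ge w(E)/8\qquad\text{and}\qquad|T(f\chi_B)|>\lambda/4\quad\text{on }A .
$$
\end{lemma}

\begin{proof}
Partition $E$ into sets $E_1,\dots,E_N$ such that $c_j\le w\le2c_j$ on $E_j$, for some constants $c_j>0$. Put $E_0=\R^n\setminus E$ and $f_j=f\chi_{E_j}$. Let
$$
D=\bigcup_{j=1}^N\{x\in E_j:|Tf_j(x)|>\lambda/2\}.
$$
By \eqref{H} with $u=1$,
$$
w(D)\le\sum_{j=1}^N2c_j\,\frac{2\varphi(1)}\lambda\,\mu|E_j|\le\frac{4\varphi(1)\mu}\lambda\,w(E)\le\frac{w(E)}2 .
$$
For $I\subseteq\{0,\dots,N\}$, define
$$
B_I=\bigcup_{i\in I}E_i,\qquad A_I=\{x\in E\setminus B_I:|T(f\chi_{B_I})(x)|>\lambda/4\}.
$$
Fix $j\ge1$. The sets $I$ which do not contain $j$ come in pairs $I,I'$, complementary in $\{0,\dots,N\}\setminus\{j\}$. For each pair, $f=f_j+f\chi_{B_I}+f\chi_{B_{I'}}$. By sublinearity, almost every $x\in E_j\setminus D$ belongs to $A_I$ or to $A_{I'}$. So almost every point of $E\setminus D$ lies in $A_I$ for at least a quarter of all the sets $I$. The average of $w(A_I)$ over $I$ is therefore at least $w(E\setminus D)/4\ge w(E)/8$, and we take $A=A_I$, $B=B_I$ for a suitable $I$.
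\end{proof}

\section{Proofs of the main results}\label{proofs}

We begin with the case in which $Tg$ is measured away from the support of $g$.

\begin{proposition}\label{away}
Let $T$, $w$ and $r$ be as in Theorem \ref{main}, $v=M_rw$ and $\phi=\varphi(br'\,\cdot)$. If $0<w(A)<\infty$ and $g\in\cD$ is elementary and vanishes on $A$, then
$$
\|Tg\|_{L^{1,\infty}(w\chi_A)}\lesssim w(A)\,\cS_\phi(g_v^*)\big(r'w(A)\big).
$$
\end{proposition}

\begin{proof}
Write $\rho=r'$ and $\Lambda=\rho\,w(A)$. We decompose $g=g^\flat+\sum_{j\in J}g_j$ by Lemma \ref{layers}, with $\sigma=e^2\Lambda$. All the pieces vanish on $A$.

For $g^\flat$, Lemmas \ref{off} and \ref{choice} give
\begin{equation}\label{flat}
\|Tg^\flat\|_{L^{1,\infty}(w\chi_A)}\le a\,\psi(a\rho)\int_0^{e^2\Lambda}g_v^*\lesssim\frac{\widehat\phi(0)}\rho\int_0^\Lambda g_v^*\le w(A)\,\cS_\phi(g_v^*)(\Lambda).
\end{equation}

Now fix $j\in J$, $p\ge2$ and $y>0$, and put
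$$
A'=\{x\in A:|Tg_j(x)|>y\},\qquad h=M(w\chi_{A'})/v .
$$
By Lemma \ref{sawyer} and \eqref{CR}, $h_v^*(\theta)\lesssim\rho\,w(A')/\theta$ for all $\theta>0$. Define $s$ by $\frac1s=\frac1{p'}+\frac1{pr}$, so that $s'=p\rho$. H\"older's inequality on each cube shows that
$$
M_s(w\chi_{A'})\le M(w\chi_{A'})^{1/p'}(M_rw)^{1/p}=h^{1/p'}v .
$$
We apply Lemma \ref{off} with the weight $w\chi_{A'}$ and the exponent $s$. As $|g_j|\le2^{j+1}$ and $v(\{g_j\ne0\})\le\sigma_j$, we obtain
$$
y\,w(A')\lesssim2^j\psi(a\rho p)\int_0^{\sigma_j}h_v^*(\theta)^{1/p'}d\theta\lesssim2^j\psi(a\rho p)\,p\,\big(\rho\,w(A')\big)^{1/p'}\sigma_j^{1/p}.
$$
Since $y$ is arbitrary, this says that
$$
\|Tg_j\|_{L^{p,\infty}(w\chi_A)}\lesssim2^jp\rho\,\psi(a\rho p)\,(\sigma_j/\rho)^{1/p}.
$$
Any function $F$ satisfies $\int_A|F|w\le p'w(A)^{1/p'}\|F\|_{L^{p,\infty}(w\chi_A)}$, and $p'\le2$. Hence
$$
\frac1{w(A)}\int_A|Tg_j|\,w\lesssim2^jp\rho\,\psi(a\rho p)\,(\sigma_j/\Lambda)^{1/p},
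$$
uniformly in $p\ge2$. We take the infimum in $p$, using Lemma \ref{choice} with $L=\log(\sigma_j/\Lambda)\ge2$:
$$
\frac1{w(A)}\int_A|Tg_j|\,w\lesssim2^j\int_0^L\widehat\phi(x)\,dx\le\frac{2^j}\Lambda\int_0^{\sigma_j}K_\phi(\theta/\Lambda)\,d\theta .
$$
By Lemma \ref{layers} and \eqref{kernel},
$$
\int_A\sum_{j\in J}|Tg_j|\,w\lesssim w(A)\,\cS_\phi(g_v^*)(\Lambda).
$$
Together with \eqref{flat} and $|Tg|\le|Tg^\flat|+\sum_{j\in J}|Tg_j|$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be elementary, and keep the notation $v$ and $\phi$. Put $\mu=f_w^*(t/2)$. There is nothing to prove unless $(Tf)_w^*(t)>8\varphi(1)\mu$, so let $8\varphi(1)\mu<\lambda<(Tf)_w^*(t)$. Then
$$
w(\{|Tf|>\lambda\})>t,\qquad w(\{|f|>\mu\})\le t/2 .
$$
By monotone convergence, $\{|Tf|>\lambda,\ |f|\le\mu\}$ contains a bounded set $E$ with $w(E)>t/2$ on which $w$ is bounded above and away from zero.

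Let $A$ and $B$ be given by Lemma \ref{separation}, so that $t/16\le w(A)<\infty$. The function $g=f\chi_B$ vanishes on $A$, and $|Tg|>\lambda/4$ there. Proposition \ref{away} and the monotonicity properties of $\cS_\phi$ yield
$$
\lambda\lesssim\cS_\phi(g_v^*)\big(r'w(A)\big)\le\cS_\phi(f_v^*)(r't/16)\le16\,\cS_\phi(f_v^*)(r't).
$$
Letting $\lambda\uparrow(Tf)_w^*(t)$, we obtain \eqref{new}.

Conversely, assume \eqref{new}. If we multiply it by $t$ and use \eqref{L1} together with $tf_w^*(t/2)\le2\|f\|_{L^1(w)}$, we get \eqref{Mr}. Given $u\in A_1$, take $w=u$ and $r'=\tau\|u\|_{A_1}$ in \eqref{Mr}. By \eqref{RH},
$$
\|Tf\|_{L^{1,\infty}(u)}\lesssim\varphi(b\tau\|u\|_{A_1})\|f\|_{L^1(u)} . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part i) has just been proved when $M_rw<\infty$ a.e. It extends to every weight by monotone convergence, applied to $\min\{w,N\}$.

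For ii), take $w=u$ and $r'=\tau N_\infty$. By \eqref{RH}, $M_ru\le2N_1u$, and therefore $f^*_{M_ru}(s)\le f_u^*(s/(2N_1))$. The two estimates now follow from \eqref{new} and \eqref{Mr}, because $\tau\ge2$ and $N_1\ge N_\infty$.

For iii), we may assume that $w$ is bounded and $f$ is elementary. Then
$$
Mw\le M_rw\le(Mw)^{1/r}\|w\|_\infty^{1/r'},
$$
so $M_rw\to Mw$ boundedly as $r\to1$. We let $r\to1$ in \eqref{Mr} along a sequence for which $\varphi(br')/r'\to b\kappa$.

If $\kappa=0$, the operator $\cS_{\varphi(br'\,\cdot)}$ is zero. Suppose that $|Tf|>\lambda$ and $|f|\le\mu$ on a set $E$ with $0<|E|<\infty$. Then \eqref{new}, with $w=\chi_E$ and $t<|E|$, gives $\lambda\le8\varphi(1)\mu$. Hence $|Tf|\le8\varphi(1)|f|$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $\phi(p)=\varphi(\max\{1,p/(2\tau)\})$. With $B_x$ the ball of radius $|x|$ centered at the origin, define
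$$
Uf(x)=\frac1{|B_x|}\int_{\R^n}K_\phi\Big(\frac{|B_y|}{|B_x|}\Big)f(y)\,dy .
$$
If $f\ge0$ is radially nonincreasing, then $f(x)=f^*(|B_x|)$ a.e. and $Uf(x)=\cS_\phi(f^*)(|B_x|)$. So $\varphi(1)f+Uf$ has rearrangement $\varphi(1)f^*+\cS_\phi(f^*)$. It remains to show that $U$ satisfies \eqref{H} up to a dimensional factor, for then $Tf=c(\varphi(1)f+Uf)$ works if $c$ is small.

Let $u\in A_1$, $r'=\tau\|u\|_{A_1}$ and $p=2r'$. Then $\phi(p)=\varphi(\|u\|_{A_1})$, and \eqref{kernel} gives
$$
|Uf(x)|\lesssim\frac{\varphi(\|u\|_{A_1})}{\|u\|_{A_1}}\bigg(Mf(x)+\int_{|y|>|x|}\Big(\frac{|B_y|}{|B_x|}\Big)^{1/p}|f(y)|\,\frac{dy}{|B_y|}\bigg).
$$
By \cite{FS}, $\|Mf\|_{L^{1,\infty}(u)}\lesssim\|u\|_{A_1}\|f\|_{L^1(u)}$. The second term obeys the same bound in $L^1(u)$. This follows from Fubini's theorem, since H\"older's inequality and \eqref{RH} give, for a.e. $y$,
$$
\frac1{|B_y|}\int_{B_y}\Big(\frac{|B_y|}{|B_x|}\Big)^{1/p}u(x)\,dx\lesssim M_ru(y)\Big(\int_0^1\frac{ds}{\sqrt s}\Big)^{1/r'}\lesssim\|u\|_{A_1}u(y). \qedhere
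$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}]
For $m\ge0$, set
$$
d_m=2^{-2^m}\Phi(2^{2^m})\approx2^{m(k-1)}(1+m)^\nu,\qquad\psi_m=2^{m(k-1)}(1+m)^\ell .
$$
Observe that $\Phi(t)/t$ is nondecreasing and at least $1$.

\emph{The case $\nu>\ell+1$.} We may assume that $f$ is elementary and that $w\not\equiv0$ is bounded. Let $V=M_\Phi w$. Then $V$ is bounded and $V\ge Mw$. In particular, $V\ge w$ a.e., and $V$ is bounded away from zero on the support of $f$. For $m\ge0$ and $i\in\Z$, define
\begin{align*}
W_{m,i}&=\{2^mi\le\log_2w<2^m(i+1)\},\\
G_{m,i}&=\{2^{m+1}(\lfloor i/2\rfloor-1)\le\log_2V<2^m(i-1)\}.
\end{align*}
If $w(y)>0$, then $y\in W_{m,i_m}$ for integers $i_m$ with $i_{m+1}=\lfloor i_m/2\rfloor$. The sets $G_{m,i_m}$, $m\ge0$, partition $\{V<2^{i_0-1}\}$, and only finitely many of them meet the support of $f$. Thus $|Tf|\le X+\sum_{m\ge0}X_m$ a.e. on $\{w>0\}$, where
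$$
X=\sum_i\chi_{W_{0,i}}|T(f\chi_{\{V\ge2^{i-1}\}})|,\qquad X_m=\sum_i\chi_{W_{m,i}}|T(f\chi_{G_{m,i}})| .
$$
By \eqref{H} with $u=1$,
$$
\|X\|_{L^{1,\infty}(w)}\le\varphi(1)\sum_i2^{i+1}\int_{\{V\ge2^{i-1}\}}|f|\lesssim\int_{\R^n}|f|\,V .
$$

Fix $m$ and let $r=1+2^{-m}$. If $x\in G_{m,i}$ and $y\in W_{m,i}$, the ratio $z=w(y)/V(x)$ satisfies $2^{2^m}<z<2^{4\cdot2^m}$. This has two consequences. First, $G_{m,i}\cap W_{m,i}$ is a null set, because $w\le V$ a.e. Second, $z^r\le16z\le16\Phi(z)/d_m$. Since $\avg{\Phi(w/V(x))}_Q\le1$ for every cube $Q\ni x$, and $d_m^{1/r'}\lesssim1$, we get
$$
M_r(w\chi_{W_{m,i}})(x)\le(16/d_m)^{1/r}V(x)\lesssim V(x)/d_m,\qquad x\in G_{m,i}.
$$
Also $\psi(ar')\lesssim\psi_m$, and every point lies in at most two of the sets $G_{m,i}$, $i\in\Z$. Applying Lemma \ref{off} for each $i$ and summing,
$$
\|X_m\|_{L^{1,\infty}(w)}\lesssim\frac{\psi_m}{d_m}\int_{\R^n}|f|\,V\approx(1+m)^{\ell-\nu}\int_{\R^n}|f|\,V .
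$$
Finally, the log-convexity of weak $L^1$ \cite{SW,K} states that, for any measure, $\|\sum_{m\ge0}X_m\|_{L^{1,\infty}}\lesssim\sum_{m\ge0}\log(2+m)\|X_m\|_{L^{1,\infty}}$. The resulting series converges because $\nu>\ell+1$.

\emph{The case $\nu\le\ell+1$.} Let $P=[0,1]^n$, and let $Q_m=[0,R_m]^n$ with $|Q_m|=\psi_m$. Let $E_m\subset Q_m$ be the cube with vertex $(R_m,\dots,R_m)$ and $|E_m|=2^{-2^m}\psi_m$. Since $k>1$, there is $m_0$ such that the cubes $E_m$, $m\ge m_0$, are disjoint, with $R_m\ge4$ and $E_m\subseteq[R_m/2,R_m]^n$. Put
$$
E=\bigcup_{m\ge m_0}E_m,\qquad Tf=\chi_E\int_Pf .
$$
If $u\in A_1$ and $r'=\tau\|u\|_{A_1}$, then H\"older's inequality and \eqref{RH} give
$$
u(E_m)\le|Q_m|\,2^{-2^m/r'}\avg{u^r}_{Q_m}^{1/r}\le2\|u\|_{A_1}\,\psi_m2^{-2^m/r'}\essinf_Pu .
$$
Again because $k>1$, $\sum_m\psi_m2^{-2^m/r'}\lesssim(r')^{k-1}(1+\log r')^\ell$. Hence $\|Tf\|_{L^1(u)}\lesssim\varphi(\|u\|_{A_1})\|f\|_{L^1(u)}$, and a multiple of $T$ satisfies \eqref{H}.

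Now consider $w=\sum_{m\ge m_0}2^{2^m}d_m^{-1}\chi_{E_m}$, for which $\int_{E_m}\Phi(w)\le\psi_m$. Let $Q$ be a cube which meets both $P$ and $E$, and let $m$ be the largest index for which $Q$ meets $E_m$. The side of $Q$ is at least $R_m/4$, so
$$
\int_Q\Phi(w)\le\sum_{j\le m}\psi_j\lesssim\psi_m\lesssim|Q| .
$$
Therefore $M_\Phi w\lesssim1$ on $P$. But $T\chi_P=\chi_E$ and $w(E)=\sum_{m\ge m_0}\psi_m/d_m=\infty$, so \eqref{MPhi} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limited}]
Let $\eta(s)=s^{1/q}(1+\log s)^{-\alpha/p_0}\varphi(1+\log s)$ for $s\ge1$. Suppose that $|g|\le\mu\chi_F$ with $|F|\le\sigma$. Let $0<t\le\sigma$, and let $E\subseteq\{|Tg|>\lambda\}$ have measure $t$. We take
$$
r'=2+\log(\sigma/t),\qquad u=r'\chi_E+M_r\chi_E .
$$
Then $\|u\|_{A_1}\le ar'$ by \eqref{CR}, and $u^\alpha(E)\ge(r')^\alpha t$. Since $(M\chi_E)^*(s)\lesssim t/s$, $(\sigma/t)^{1/r'}\le e$ and $\alpha<1$,
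$$
u^\alpha(F)\lesssim(r')^\alpha t+\int_0^\sigma(t/s)^{\alpha/r}ds\lesssim t\,(\sigma/t)^{1-\alpha}.
$$
So \eqref{Halpha} gives $\lambda\lesssim\mu\,\eta(\sigma/t)$; that is, $(Tg)^*(t)\lesssim\mu\,\eta(\sigma/t)$ for $0<t\le\sigma$. As $q>1$ and $\varphi$ is doubling, this can be integrated in $t$:
$$
(Tg)^{**}(t):=\frac1t\int_0^t(Tg)^*\lesssim\mu\,\eta(\sigma/t)\lesssim\mu\int_t^\sigma\eta(s/t)\,\frac{ds}s,\qquad\sigma\ge2t .
$$
Given an elementary $f$, decompose it by Lemma \ref{layers} with $v=1$ and $\sigma=2t$. Then
$$
(Tf)^*(t)\le(Tf^\flat)^*(t/2)+2\sum_{j\in J}(Tf_j)^{**}(t).
$$
By \eqref{Halpha} with $u=1$, the first term is at most a multiple of $\varphi(1)t^{-1/p_0}\int_0^tf^*(s)s^{1/p_0-1}ds$. By the previous estimate and Lemma \ref{layers}, the sum is at most a multiple of $\int_t^\infty\eta(s/t)f^*(s)\frac{ds}s$. This is the stated bound.

For the optimality, choose a cube $E\subseteq F$ with $|E|=2t$. Put $s=|F|/|E|$, $L=1+\log s$ and $Tf=\eta(s)\avg f_F\,\chi_E$. Let $u\in A_1$, $N=\|u\|_{A_1}$, $r'=\tau N$ and $\delta=\essinf_Fu$. By H\"older's inequality and \eqref{RH},
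$$
\avg{|f|}_F\le(\delta^\alpha|F|)^{-1/p_0}\|f\|_{L^{p_0}(u^\alpha)},\qquad u^\alpha(E)\le|E|\,(2N\delta s^{1/r})^\alpha .
$$
Thus the norm of $T$ on $L^{p_0}(u^\alpha)$ is at most a multiple of
$$
\varphi(L)\,(N/L)^{\alpha/p_0}\exp\Big(-\frac{\alpha L}{p_0\tau N}\Big)\lesssim\varphi(N).
$$
Here we have used the monotonicity of $x^{-\alpha/p_0}\varphi(x)$ if $L\le N$, and doubling if $L>N$. A fixed multiple of $T$ therefore satisfies \eqref{Halpha}. Moreover, $(T\chi_F)^*(t)=\eta(s)$, while the upper bound for $f=\chi_F$ is comparable to $\varphi(1)+\int_1^{2s}\eta(y)\frac{dy}y\approx\eta(s)$.
\end{proof}

\section{Examples and applications}\label{applications}

\subsection{The Fefferman-Stein inequality}

It is immediate that the Fefferman-Stein inequality implies a linear $A_1$ bound. Corollary \ref{cor} iii) supplies the converse.

\begin{corollary}
For a sublinear operator $T$, the following are equivalent:

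\noindent
{\rm a)} $\|Tf\|_{L^{1,\infty}(u)}\lesssim\|u\|_{A_1}\|f\|_{L^1(u)}$ for every $u\in A_1$;

\noindent
{\rm b)} $\|Tf\|_{L^{1,\infty}(w)}\lesssim\|f\|_{L^1(Mw)}$ for every weight $w$.

\noindent
The two best constants are comparable, with factors depending only on $n$.
\end{corollary}

For the Hilbert transform, b) is the Muckenhoupt-Wheeden conjecture, disproved by Reguera and Thiele \cite{RT}. Statement a) is the weak Muckenhoupt-Wheeden conjecture, disproved by Nazarov, Reznikov, Vasyunin and Volberg \cite{NRVV} with a different construction. It has been regarded as the weaker of the two and the harder to refute. The corollary shows that they are equivalent, so the theorem of \cite{RT} already disproves both. Unlike \cite{NRVV,LNO}, this argument gives no rate of growth.

For an integer $k\ge2$, we have $M^kw\approx M_\Phi w$ with $\Phi(t)=t(1+\log^+t)^{k-1}$ \cite{CP}. Theorem \ref{orlicz} thus shows that the bound $\|u\|_{A_1}^k$ always implies b) with $M^{k+1}$ in place of $M$, but not always with $M^k$.

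\subsection{Rough singular integrals and the Bochner-Riesz operator}

Let $n\ge2$, and let $\Omega$ be bounded on the unit sphere, with mean zero. Consider
$$
T_\Omega f(x)=\mathrm{p.v.}\int_{\R^n}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy,
$$
and the multiplier operator $B_{\frac{n-1}2}$ with symbol $(1-|\xi|^2)_+^{\frac{n-1}2}$. Li, P\'erez, Rivera-R\'{\i}os and Roncal \cite{LPRR} proved that both satisfy
$$
\|Tf\|_{L^{1,\infty}(u)}\lesssim\|u\|_{A_1}\|u\|_{A_\infty}\log(e+\|u\|_{A_\infty})\,\|f\|_{L^1(u)},\qquad u\in A_1 .
$$
Chen and Lu \cite[Corollary 1.5]{CL} have obtained the same bound for the maximal truncations of $T_\Omega$, even with a real polynomial phase. Theorem \ref{orlicz} with $k=2$ and $\ell=1$ gives the following.

\begin{corollary}
Let $T$ be any of these operators, let $\varepsilon>0$, and put $\Phi(t)=t(1+\log^+t)(1+\log^+\log^+t)^{2+\varepsilon}$. For every weight $w$ and every bounded $f$ with bounded support,
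$$
\|Tf\|_{L^{1,\infty}(w)}\lesssim\int_{\R^n}|f|\,M_\Phi w\lesssim\int_{\R^n}|f|\,M^3w .
$$
\end{corollary}

For $1<p<\infty$, it was shown in \cite{LPRR} that $T_\Omega$ and $B_{\frac{n-1}2}$ map $L^p(M^{\lfloor p\rfloor+1}w)$ into $L^p(w)$. We know of no earlier endpoint version of those inequalities. We do not claim that $\Phi$ is optimal for these particular operators.

\subsection{Fourier multipliers}

Let $0<2\beta<\gamma$ and $\alpha=2\beta/\gamma$. Let $m$ be a multiplier on $\R$ in Bennett's class $\mathcal C(\gamma,\beta)$, whose definition is recalled in \cite[Section 4]{AABC}. By \cite{B}, the associated operator satisfies, for every weight $w$,
$$
\int_\R|T_mf|^2w\lesssim\int_\R|f|^2\,M^6\big((M^5w^{1/\alpha})^\alpha\big).
$$
If $w=u^\alpha$ with $u\in A_1$, the Coifman-Rochberg theorem bounds the weight on the right by a multiple of $(M^5u)^\alpha\le\|u\|_{A_1}^{5\alpha}u^\alpha$. So \eqref{Halpha} holds with $p_0=2$ and $\varphi(x)=Cx^{5\alpha/2}$, and Theorem \ref{limited} applies.

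\begin{corollary}
For every $f\in L^{2,1}(\R)$ and every $t>0$,
$$
(T_mf)^*(t)\lesssim\frac1{t^{1/2}}\int_0^tf^*(s)\,\frac{ds}{s^{1/2}}+\frac1{t^{\frac{\gamma-2\beta}{2\gamma}}}\int_t^\infty\Big(1+\log\frac st\Big)^{\frac{4\beta}\gamma}f^*(s)\,\frac{ds}{s^{\frac{\gamma+2\beta}{2\gamma}}} .
$$
\end{corollary}

The exponent $4\beta/\gamma$ is smaller than $2$, whereas the corresponding estimate in \cite{AABC} has exponent $10$.

\end{document}
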